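\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hL}{\widehat{\cL}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\musrb}{\mu_{\mathrm{SRB}}}

\begin{document}

\title[Maximal Entropy for Piecewise Hyperbolic Maps]{A Short Proof of Uniqueness and Exponential Mixing for the Measure of Maximal Entropy of Piecewise Hyperbolic Maps}
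\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demers proved that a mixing piecewise hyperbolic surface map with bounded derivatives, slowly growing complexity and a smooth invariant measure has a unique measure of maximal entropy. This measure has full support, mixes exponentially, and gives polynomially small weight to neighborhoods of the singularities. We give a short, self-contained proof of his theorem. Our transfer operator acts on additive functions of stable curves by $\cL\nu(W)=\nu(T^{-1}W)$, so it involves no distributions, test functions or weights. Its leading eigenvector is a Margulis family of leaf measures. Uniqueness then follows from Jensen's inequality, and an Euler characteristic count identifies the entropy.
\end{abstract}

\maketitle

\section{Introduction}

There are several classical routes to the measure of maximal entropy of a mixing Anosov system. Margulis \cite{Ma} built it from measures on the invariant leaves which the dynamics rescales by a constant factor. Bowen \cite{Bo} derived its uniqueness from specification. Gou\"ezel and Liverani \cite{GL} recovered it from the leading eigenvectors of a transfer operator on a space of anisotropic distributions.

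Discontinuities obstruct each of these routes, because they cut the leaves into arbitrarily short pieces. Buzzi \cite{Bu} showed that a piecewise affine surface homeomorphism of positive entropy has finitely many ergodic measures of maximal entropy. For finite horizon Sinai billiard maps, Baladi and Demers \cite{BD} proved existence and uniqueness under a sparse recurrence condition. Climenhaga and Day \cite{CD} recently removed that condition, using Hausdorff measures on a symbolic model. None of these three papers gives a rate of mixing; see \cite{DL2} for a survey of the billiard case.

For piecewise hyperbolic maps with bounded derivatives, Demers \cite{D} obtained existence, uniqueness and exponential mixing. As far as we know, his is the only proof. It has three stages. Fragmentation lemmas and Cantor rectangles show that the number of domains of continuity of $T^n$ is supermultiplicative. A weighted transfer operator is then shown to have a spectral gap on a space of distributions. Finally, absolute continuity of holonomies, a Brin--Katok formula and a version of Bowen's argument yield ergodicity, the entropy and uniqueness. Several of these steps rest on \cite{BD, DL, Li}.

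The purpose of this paper is to prove the same theorem with much less. We keep the idea of a spectral gap and make four changes.
\begin{itemize}
\item[(i)] The operator acts on functions which assign a number to each stable curve, additively and H\"older continuously. There are no test functions and no Jacobian weight, and compactness is the Arzel\`a--Ascoli theorem.
\item[(ii)] No uniform counting estimate is needed in advance. The spectral gap follows from a positivity argument, and the counting estimates come with it. The global input is Proposition~\ref{prop:dense}, which we derive directly from topological mixing, without Cantor rectangles.
\item[(iii)] The domains of continuity are counted by their Euler characteristic.
\item[(iv)] The variational inequality and uniqueness come from one application of Jensen's inequality. For an ergodic measure of positive entropy, the future cannot determine the point. Typical symbolic stable sets therefore contain curves, however fast orbits approach the singularities.
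\end{itemize}

Several ingredients are borrowed. The pair of stable and unstable seminorms, and the division of curves into matched and unmatched pieces, come from \cite{DL, D}. Finitely additive H\"older measures on leaves appear in Bufetov's work \cite{Buf}. Lemma~\ref{lem:fund} is a form of Sinai's fundamental theorem, proved by the usual growth estimate, and the chains in Proposition~\ref{prop:dense} are those of the Hopf--Sinai argument; see \cite{CM}. The use of Jensen's inequality follows Ledrappier and Strelcyn \cite{LS}, as adapted to maximal entropy in \cite{BLS, BFT}. Conditional measures also enter the uniqueness proof in \cite{CD}. Beyond textbook facts, the only result we quote is Hennion's bound on the essential spectral radius. We use no lemma of \cite{D}.

The paper is organized as follows. Section~\ref{sec:setting} states the hypotheses and the theorem. Section~\ref{sec:banach} defines the Banach space and contains the geometric estimates. Section~\ref{sec:spec} proves the spectral gap, and Section~\ref{sec:max} constructs the measure and establishes its properties.

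\section{Setting, Definitions and Results}
\label{sec:setting}

\subsection{Piecewise Hyperbolic Maps}
\label{sec:pw}

We work in the setting of \cite[Section~2.1]{D}. Let $M$ be a compact Riemannian surface, which may have boundary and may be disconnected. Let $M_1^+,\dots,M_d^+$ be disjoint, open, simply connected regions with dense union, each bounded by finitely many $C^1$ arcs. Put $\cS^+=M\setminus\bigcup_i M_i^+$, a set which contains $\partial M$. The map $T$ is a $C^2$ diffeomorphism from $M\setminus\cS^+$ onto a dense open set $M\setminus \cS^-$. Each \emph{branch} $T|_{M_i^+}$ has a $C^2$ extension to a neighborhood of $\overline{M_i^+}$. We write $\cS=\cS^+\cup\cS^-$.

Each $\overline{M_i^+}$ carries continuous, uniformly transverse fields $C^s$, $C^u$ of closed cones with nonempty interior. They are strictly invariant: $DT$ maps $C^u$, and $DT^{-1}$ maps $C^s$, uniformly into its interior. There are $\Lambda>1$ and $\kappa\in(0,1)$ such that
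\[
\|DTv\|\ge\Lambda\|v\| \ \ (v\in C^u),\qquad
\|DT^{-1}v\|\ge\Lambda\|v\| \ \text{ and } \ \|DTv\|\ge\kappa\|v\| \ \ (v\in C^s).
\]
The curves of $\cS^-$ are uniformly transverse to $C^s$, and those of $\cS^+$ to $C^u$.

The singularity sets of $T^{\pm n}$ are $\cS_n^\pm=\bigcup_{k=0}^{n-1}T^{\mp k}\cS^\pm$. As in \cite{D}, each consists of finitely many compact $C^1$ curves, which form a finite graph. Let $K(n)$ be the largest number of curves of $\cS_n^+$, or of $\cS_n^-$, through one point. The two hypotheses are as follows.
\begin{itemize}
\item[(P1)] There are $\alpha_0>0$ and $N\ge1$ such that $K(N)+1<(\Lambda\kappa^{\alpha_0})^N$.
\item[(P2)] $T$ is topologically mixing and preserves a probability measure $\musrb$ whose density is $C^1$ on each $M_i^+$.
\end{itemize}
In \cite{D}, (P1) is first written with $K(N)$ in place of $K(N)+1$, and is brought to the form above by iteration before it is used \cite[Remark~2.2, Convention~2.3]{D}. There $\musrb$ is also assumed to be unique, which we do not need. Since $\kappa\le\Lambda^{-1}$, (P1) forces $\alpha_0<1$.

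We record two consequences of the setting. The derivatives $DT^{\pm1}$ are bounded, so
\begin{equation}\label{eq:lip}
d(T^{\pm1}x,\cS^\mp)\le C\,d(x,\cS^\pm).
\end{equation}
Also, there is $k_1$ such that for all $k\ge k_1$,
\begin{equation}\label{eq:cones}
v\notin C^u\ \Rightarrow\ DT^{-k}v\in C^s,\qquad v\notin C^s\ \Rightarrow\ DT^{k}v\in C^u .
\end{equation}
For the first implication, split $v$ along $C^s$ and $DT^kC^u$: one component is expanded and the other contracted. The second is symmetric.

Let $M_\infty$ be the set of points whose full orbit avoids $\cS$. By an invariant measure we mean an invariant Borel probability measure on $M_\infty$.

\begin{remark}
In \cite{D}, $T$ is also defined on $\cS^+$ by one-sided limits. The only ergodic measures this adds are periodic. Indeed, such a measure charges $\cS^+$, and almost every point of $\cS^+$ returns to $\cS^+$ at some time $n>k_1$. By \eqref{eq:cones}, each branch of $T^n$ maps $\cS^+$ transversally to $\cS^+$, so these points form a countable set. Periodic measures have zero entropy and do not affect the theorem below.
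\end{remark}

\subsection{Topological Entropy}

Let $\cM_0^n$ be the set of connected components of $M\setminus\cS_n^+$.

\begin{defin}[\cite{BD, D}]
$h_*=\limsup_{n\to\infty}\frac1n\log\#\cM_0^n$.
\end{defin}

\subsection{Statement of the Main Result}

Let $\cN_\ve(\cdot)$ denote the open $\ve$-neighborhood of a set.

\begin{theorem}[Demers {\cite[Theorem~2.9]{D}}]\label{thm:main}
Let $T$ be as in Section~\ref{sec:pw}, and assume \textup{(P1)} and \textup{(P2)}. Then there is an invariant measure $\mu_*$ for which the following hold.
\begin{itemize}
\item[a)] $\mu_*$ has no atoms, and $\mu_*(\cN_\ve(\cS^\pm))\le C\ve^{\alpha_0}$ for all $\ve>0$. Almost every point approaches $\cS^\pm$ at most polynomially fast, and has stable and unstable manifolds of positive length.
\item[b)] Every nonempty open set has positive $\mu_*$-measure.
\item[c)] $(T^n,\mu_*)$ is ergodic for every $n\ge1$.
\item[d)] For each $q\in(0,1]$ there are $C,\gamma>0$ such that, for $q$-H\"older $\vf,\psi$ and $n\ge0$,
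\[
\big|\mu_*(\vf\cdot\psi\circ T^n)-\mu_*(\vf)\mu_*(\psi)\big|\le Ce^{-\gamma n}\|\vf\|_{C^q}\|\psi\|_{C^q}.
\]
\item[e)] Every invariant measure $\mu$ has $h_\mu(T)\le h_*$, with equality exactly when $\mu=\mu_*$.
\end{itemize}
\end{theorem}

In \cite{D} the exponent in (a) is a number $1/p\le\alpha_0$, so that bound follows from ours. Items (a), (c) and (d) are proved in Section~\ref{sec:mixing}, and items (b) and (e) in Section~\ref{sec:unique}. We also recover the estimate $\#\cM_0^n\asymp e^{nh_*}$ of \cite{D}; see Proposition~\ref{prop:count}.

\section{Banach Space and Growth Lemmas}
\label{sec:banach}

Positive constants $C,c$ are independent of $n$ and of the curves involved, while $C_n$ may depend on $n$. We set $\alpha=\alpha_0$, $\beta=\alpha/2$, $K=K(N)+1$ and $\vartheta=K^{1/N}$. Thus (P1) reads
\begin{equation}\label{eq:P1}
\vartheta\kappa^{-\alpha}<\Lambda .
\end{equation}

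\subsection{Stable Curves}

Extend the cones continuously to a neighborhood of each $\overline{M_i^+}$. Fix there smooth foliations $\cF^s$ and $\cF^u$, tangent to the interiors of $C^s$ and $C^u$.

A \emph{stable curve} is an open Lipschitz arc $W$ of finite length $|W|$, contained in one $M_i^+$, whose derivative lies almost everywhere in the same half of $C^s$. Unstable curves are defined likewise, but may cross $\cS^+$. We write $T^{-n}W$ for $T^{-n}(W\setminus\cS_n^-)$. This is a finite union of stable curves, and $\Lambda^n|W|\le|T^{-n}W|\le\kappa^{-n}|W|$.

Two stable curves are \emph{$\ve$-close} if they lie in the same $M_i^+$ and some homeomorphism between them moves points by at most $\ve$. A \emph{curve of radius $b$ centered at $y$} is a stable curve through $y$ which lies in the closed ball of radius $b$ about $y$ and has both ends on its boundary.

Fix $\delta>0$ so small that, on any set of diameter $10\delta$, the cones of each domain are nearly constant and at most $K-1$ curves of $\cS_N^+$, or of $\cS_N^-$, are present. Let $\cW$ be the set of stable curves of diameter at most $\delta$. We use the following standard local facts. The first four have analogues for unstable curves.
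\begin{itemize}
\item[(G1)] The length of $W\in\cW$ is at most $C$ times the distance between its ends.
\item[(G2)] For $W\in\cW$ and $\eta\ge0$, the points $x\in W$ such that $d(T^{-k}x,\cS^-)\le\eta$ for some $0\le k<N$ are covered by $K-1$ arcs of length at most $C\eta$. Indeed, these points are within $C\eta$ of $\cS_N^-$, whose curves are transverse to $W$.
\item[(G3)] (Bounded distortion.) If $W$ lies in a leaf of $\cF^s$, then the Jacobian of $T^k$ along any curve of $\cW$ contained in $T^{-k}W$ varies by a factor of at most $C$.
\item[(G4)] (Hadamard--Perron \cite[Theorem~6.2.8]{KH}.) There is $\rho_0>0$ with the following property. Let $x\in M_\infty$, and iterate nearby points by the extended branches which the orbit of $x$ follows. The points that stay forever within $\rho_0$ of the forward orbit of $x$ lie on a $C^1$ curve through $x$. The images of this curve have diameter at most $\delta$, are tangent to $C^s$, and shrink exponentially.
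\item[(G5)] (Arzel\`a--Ascoli.) For each $\ve>0$ there are finitely many curves in $\cW$ such that every $W\in\cW$ is $\ve$-close to one of them. A sequence in $\cW$ whose lengths and distances from $\cS^+$ are bounded below has a subsequence converging to a curve in $\cW$.
\end{itemize}

\subsection{Transfer Operator and Norms}

A complex-valued function $\nu$ on stable curves is \emph{additive} if $\nu(W)=\nu(W_1)+\nu(W_2)$ whenever removing a point splits $W$ into $W_1$ and $W_2$. It extends to finite unions of curves by summation. Define
\[
\cL\nu(W)=\nu(T^{-1}W),
\]
and
\[
|\nu|_w=\sup_{W\in\cW}|\nu(W)|,\qquad
\|\nu\|_s=\sup_{W\in\cW}\frac{|\nu(W)|}{|W|^\alpha},\qquad
\|\nu\|_u=\sup\frac{|\nu(W)-\nu(W')|}{\ve^\beta},
\]
where the last supremum is over $\ve>0$ and $\ve$-close pairs $W,W'\in\cW$. If only $W$ is in $\cW$ and $\ve\le\delta/4$, subdividing gives the same bound up to a constant factor.

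Let $\cB$ be the Banach space of additive functions with $\|\nu\|=\|\nu\|_s+\|\nu\|_u<\infty$. By (G5), its unit ball is totally bounded for $|\cdot|_w$. A nonnegative $\nu\in\cB$ defines a finite measure without atoms on each stable curve.

Here is one such element. Let $\omega$ be a unit $1$-form, defined up to sign, which vanishes on $\cF^u$, and put $\ell(W)=\int_W|\omega|$. Then $\ell(W)\asymp|W|$. Since $\omega$ has constant sign along each $W\in\cW$, Stokes' theorem gives $|\ell(W)-\ell(W')|\le C\ve$ for $\ve$-close curves. Hence $\ell\in\cB$.

\subsection{Growth and Matching}

\begin{lemma}\label{lem:growth}
Let $W\in\cW$, $n\ge1$ and $\eta\ge0$. One can delete from $W$ at most $C_n$ arcs of length at most $C\eta$ so that
\begin{itemize}
\item[a)] each remaining point satisfies $d(T^{-k}x,\cS^-)>\eta$ for $0\le k<n$;
\item[b)] the image of the remainder under $T^{-n}$ can be subdivided into at most $C(\vartheta^n+|T^{-n}W|)$ curves of $\cW$.
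\end{itemize}
\end{lemma}

\begin{proof}
Iterate in blocks of $N$ steps, the last block being possibly shorter. At the start of a block, delete from each current curve the arcs given by (G2). At most $K$ arcs remain. At the end of the block, subdivide the image of each, of length $l$ say, into at most $1+l/\delta$ curves of $\cW$. If the $j$th block ends at time $t_j$, the number $a_j$ of curves satisfies
\[
a_j\le Ka_{j-1}+\delta^{-1}|T^{-t_j}W|\le Ka_{j-1}+\delta^{-1}\Lambda^{t_j-n}|T^{-n}W| .
\]
Since $K<\Lambda^N$, summing gives (b). The deleted arcs only shrink when mapped back to $W$.
\end{proof}

Let $g_n(W)$ be the least number of curves of $\cW$ into which the components of $T^{-n}W$ can be subdivided, and let $g_n=\sup_{W\in\cW}g_n(W)$. Taking $\eta=0$ above,
\begin{equation}\label{eq:g}
c\,|T^{-n}W|\le g_n(W)\le C(\vartheta^n+|T^{-n}W|)\qquad(W\in\cW).
\end{equation}
The sequence $g_n$ is submultiplicative. So $\lambda=\lim g_n^{1/n}$ exists, and $g_n\ge\lambda^n\ge\Lambda^n$.

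The next two definitions involve a large constant $A\ge2$, which Lemmas~\ref{lem:match} and~\ref{lem:return} will fix. A stable curve \emph{passes $x$ at scale $a$} if it contains a curve of radius $Aa$ centered within $a$ of $x$. It \emph{runs along} a set at scale $a$ if each point of the set is within $a$ of a point which it passes at scale $a$.

\begin{lemma}\label{lem:match}
Let $A$ be large, $0<a\le\delta/A$ and $n\ge1$. Let $V,W\in\cW$ be such that $TV,\dots,T^nV$ are stable curves, $W$ runs along $T^nV$ at scale $a$, and
\begin{equation}\label{eq:free}
d(T^{n-k}V,\cS^-)\ge Aa\Lambda^{-k}\qquad(0\le k<n).
\end{equation}
Then $V$ is $Aa\Lambda^{-n}$-close to a stable curve $V'\subset T^{-n}W$. The images under $T^n$ of corresponding points are within $Aa$ of each other.
\end{lemma}

\begin{proof}
Let $y\in V$. By transversality of the cones, there is $A_0$ such that, if $A\gg A_0$, any unstable curve extending a length $A_0a$ on both sides of $T^ny$ meets $W$ exactly once. (The cones may jump across $\cS^+$. But $T^{-1}$ is smooth on the ball of radius $Aa$ about $T^ny$, and maps it into one domain.)

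Grow a segment $\gamma$ of the leaf of $\cF^u$ through $y$, in both directions, until $T^n\gamma$ has this size. During the growth, $T^{n-k}\gamma$ stays within $A_0a\Lambda^{-k}$ of $T^{n-k}y$. By \eqref{eq:free} it keeps away from $\cS^-$ for $0\le k<n$. So $\gamma$ never reaches $\cS_n^+$, and the growth is not interrupted.

Send $y$ to the point of $\gamma\cap T^{-n}W$. This map is continuous and injective, and moves points by at most $A_0a\Lambda^{-n}$. Its image is the required curve $V'$.
\end{proof}

\subsection{Consequences of Topological Mixing}

This subsection is the only place where (P2) is used. For $x\in M_\infty$, set
\[
r(x)=\min\Big\{\delta,\ \inf_{k\in\mathbb Z}\Lambda^{|k|}d(T^kx,\cS)\Big\}.
\]
Let $R$ be the set of points with $r(x)>0$ such that, for every $q\ge1$, we have $T^{-n}x\to x$ and $r(T^{-n}x)\to r(x)$ along some sequence $n\to\infty$ in $q\bN$. Our goal is the following.

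\begin{proposition}\label{prop:dense}
Let $W$ be a stable curve, $z\in R$ and $\ve>0$. For all large $n$, the set $T^{-n}W$ contains a curve of radius $r(z)/A$ centered within $\ve$ of $z$.
\end{proposition}

The proof needs three lemmas.

\begin{lemma}\label{lem:return}
Let $A$ be large, $x\in R$, $0<a\le r(x)/2A$, $q\ge1$ and $\ve>0$. There is $n\in q\bN$ such that, whenever $W$ passes $x$ at scale $a$, the set $T^{-n}W$ contains a curve of radius $r(x)/A$ centered within $\ve$ of $x$.
\end{lemma}

\begin{proof}
Shortening $W$, we may assume $W\in\cW$. Take a large $n\in q\bN$ with $d(T^{-n}x,x)<\ve/2$ and $r(T^{-n}x)\ge r(x)/2$. Grow a segment of the leaf of $\cF^s$ through $x$ until its image $V$ under $T^{-n}$ extends a length $r(x)/4$ on both sides of $T^{-n}x$. For $0\le k\le n$, the curve $T^{n-k}V$ stays within
\[
\tfrac14r(x)\Lambda^{k-n}\le\tfrac12 r(T^{-n}x)\Lambda^{k-n}\le\tfrac12d(T^{-k}x,\cS)
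\]
of $T^{-k}x$. So the growth is not interrupted, and $d(T^{n-k}V,\cS)\ge\frac12r(x)\Lambda^{-k}\ge Aa\Lambda^{-k}$.

For large $n$, the curve $T^nV$ is within $a$ of $x$. By Lemma~\ref{lem:match}, $T^{-n}W$ contains a curve $Aa\Lambda^{-n}$-close to $V$. By (G1), the ends of $V$ are at distance at least $c\,r(x)$ from $T^{-n}x$. The claim follows if $A\ge2/c$.
\end{proof}

From now on $A$ is fixed.

\begin{lemma}\label{lem:area}
Lebesgue-almost every point with $r(x)>0$ belongs to $R$.
\end{lemma}

\begin{proof}
For $\musrb$ this is Poincar\'e recurrence. So it suffices to show that the density $f$ of $\musrb$ is positive on $M\setminus\cS^+$. Let $x\in M_\infty$ be recurrent in both time directions, with $f(x)>0$. Near $x$,
\[
\log f=\log f\circ T^n+\sum_{k=0}^{n-1}\log|\det DT|\circ T^k .
\]
Differentiate along a unit vector of $DT^{-n}C^s(T^nx)$, which $DT^k$ contracts by $\Lambda^{-k}$. Then let $n\to\infty$ with $T^nx\to x$. This gives a unit vector $v\in C^s(x)$ with $|D\log f(x)v|\le C$. Reversing time gives such a vector in $C^u(x)$.

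Hence $\|Df\|\le Cf$ on a dense subset of $\{f>0\}$, and so on all of it. By Gronwall's inequality, $f$ is either positive or identically zero on each $M_i^+$. Topological mixing excludes the second case, since $\{f>0\}$ is open and invariant.
\end{proof}

\begin{lemma}\label{lem:fund}
There is $k_0$ such that $\Omega=M\setminus(\cS^+_{k_0}\cup\cS^-_{k_0})$ has the following property. If $\Gamma\subset\Omega$ is compact and $\ve$ is small enough, then each point of $\Gamma$ is within $\ve$ of some $x\in R$ with $r(x)\ge4A^2\ve$. In particular, $R$ is dense in $M$.
\end{lemma}

\begin{proof}
Let $W\in\cW$ lie in a leaf of $\cF^s$. Subdivide $T^{-k}W$ in blocks as in Lemma~\ref{lem:growth}, with $\eta=0$, cutting each component longer than $\delta$ into pieces of length between $\delta/2$ and $\delta$. Let $Z_k$ be the sum, over the pieces, of the supremum of the Jacobian of $T^k$.

Over one block, the undivided components contribute at most $K\Lambda^{-N}Z_k$ to $Z_{k+N}$. By (G3), each other piece $V$ contributes at most $C|T^{k+N}V|/\delta$, and these terms add up to at most $C$. Thus $Z_k\le C$ for all $k$, and (G2) gives
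\[
\big|\{x\in W: d(T^{-k}x,\cS^-)<\eta\}\big|\le C\eta\qquad(k\ge0,\ \eta>0).
\]
By \eqref{eq:lip}, we may replace $\cS^-$ by $\cS$ when $k\ge1$. The same argument applies to leaves of $\cF^u$ in forward time. By Fubini's theorem, for a small ball $B\subset M\setminus\cS$ of radius $\ve$ and $k\ne0$,
\[
\operatorname{area}\{x\in B: d(T^kx,\cS)<4A^2\ve\Lambda^{-|k|}\}\le C\Lambda^{-|k|}\operatorname{area}(B).
\]
Choose $k_0$ with $C\sum_{|k|\ge k_0}\Lambda^{-|k|}<1/2$. If $B$ is centered in $\Gamma$ and $\ve$ is small, the corresponding sets with $|k|<k_0$ are empty. So $r\ge4A^2\ve$ on half of $B$, and Lemma~\ref{lem:area} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Fix $q\ge1$ and let $Y=\bigcup_{n\in q\bN}T^{-n}W$. Call $x\in R$ \emph{reached} if $Y$ contains curves of radius $r(x)/A$ with centers arbitrarily near $x$. By Lemma~\ref{lem:return}, this holds as soon as a curve in $Y$ passes $x$ at some scale $a\le r(x)/2A$.

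\emph{Step 1. If $Y$ meets a component $\Omega'$ of $\Omega$, then every $x\in R\cap\Omega'$ is reached.}
Join a point $y\in Y\cap\Omega'$ to $x$ by a path in $\Omega'$. For small $\eta$, Lemma~\ref{lem:fund} gives points $x_0,\dots,x_l=x$ in $R$ with
\[
d(y,x_0)\le\eta,\qquad d(x_j,x_{j+1})\le3\eta,\qquad r(x_j)\ge4A^2\eta .
\]
The curve in $Y$ through $y$ passes $x_0$ at scale $\eta$, so $x_0$ is reached. If $x_j$ is reached, then a curve in $Y$ passes $x_{j+1}$ at scale $4\eta\le r(x_{j+1})/2A$. So $x_{j+1}$ is reached as well.

\emph{Step 2. Every point of $R$ is reached.}
For $n\ge k_0$, the set $T^{-n}W$ avoids $\cS^+_{k_0}$ and meets $\cS^-_{k_0}$ in a finite set. So $Y$ meets some component $\Omega'$, and it is dense in $\Omega'$ by Step~1. Let $\Omega''$ be any component. By topological mixing, there is $n\in q\bN$ such that $T^{-n}$ maps a nonempty open subset of $\Omega'$ into $\Omega''$. Hence $Y$ meets $\Omega''$. Since $R\subset\Omega$, Step~1 proves the claim.

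\emph{Step 3.} We may assume $\ve\le r(z)/A^2$. Then any curve as in the statement passes $z$ at scale $\ve$. By Lemma~\ref{lem:return}, there is $q$ such that the conclusion for one value of $n$ implies it for $n+q$. Apply Step~2, with this $q$, to a component of each of $W,T^{-1}W,\dots,T^{-(q-1)}W$. This gives the conclusion for some $n$ in each residue class modulo $q$, and hence for all large $n$.
\end{proof}

\section{Spectral Properties of $\cL$}
\label{sec:spec}

Let $\hL=\lambda^{-1}\cL$. This section proves the following theorem.

\begin{theorem}\label{thm:gap}
There are $m\in\cB$, a bounded linear functional $\pi$ on $\cB$ and $\theta<1$ such that $\cL m=\lambda m$, $m(W)>0$ for every stable curve $W$, and
\[
\|\hL^n\nu-\pi(\nu)m\|\le C\theta^n\|\nu\|\qquad(\nu\in\cB,\ n\ge0).
\]
Moreover, $g_n\le C\lambda^n$.
\end{theorem}

\subsection{Lasota--Yorke Inequalities}

\begin{proposition}\label{prop:LY}
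For $\nu\in\cB$ and $n\ge1$, we have $|\cL^n\nu|_w\le g_n|\nu|_w$ and
\[
\|\cL^n\nu\|_s\le C(\vartheta\kappa^{-\alpha})^n\|\nu\|_s+C_n|\nu|_w,\qquad
\|\cL^n\nu\|_u\le Cg_n\Lambda^{-\beta n}\|\nu\|+C_n|\nu|_w .
\]
\end{proposition}

\begin{proof}
The weak bound is immediate. It accounts, through the terms $C_n|\nu|_w$, for all curves with $|W|\ge\ve_n$ and all pairs with $\ve\ge\ve_n$. Here $\ve_n>0$ may be chosen as small as we like.

If $|W|\le\kappa^n\delta$, then by \eqref{eq:g} the set $T^{-n}W$ consists of at most $C\vartheta^n$ curves, each of length at most $\kappa^{-n}|W|$. This proves the stable bound.

Let $W,W'\in\cW$ be $\ve$-close through a homeomorphism $h$, with $\ve\le\ve_n$. Delete two end arcs of length $C\ve$ from $W$, so that $W'$ passes every remaining point at scale $\ve$. Then apply Lemma~\ref{lem:growth} with $\eta=A\ve$. We obtain at most $Cg_n$ curves $V_j\subset T^{-n}W$. By Lemma~\ref{lem:match}, each is $A\ve\Lambda^{-n}$-close to a curve $V_j'\subset T^{-n}W'$.

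The arcs $T^nV_j$ fill $W$, and the arcs $h(T^nV_j)$ fill $W'$, up to $C_n$ arcs of length $C\ve$. Also $T^nV_j'$ differs from $h(T^nV_j)$ by at most two arcs of length $C\ve$. On each of these short arcs, $|\cL^n\nu|\le C_n\ve^\alpha\|\nu\|_s$. Therefore
\[
|\cL^n\nu(W)-\cL^n\nu(W')|\le\sum_j|\nu(V_j)-\nu(V_j')|+C_n\ve^\alpha\|\nu\|_s
\le Cg_n\Lambda^{-\beta n}\ve^\beta\|\nu\|_u+C_n\ve^\alpha\|\nu\|_s .
\]
Choose $\ve_n$ with $C_n\ve_n^{\alpha-\beta}\le1$. Since $g_n\Lambda^{-\beta n}\ge1$, the unstable bound follows.
\end{proof}

\subsection{A Spectral Gap for $\cL$}

Hennion's theorem \cite{H} states the following. Suppose that the unit ball of a Banach space is totally bounded for a continuous norm $|\cdot|_w$, and that a bounded operator satisfies $\|\cL^n\nu\|\le r_n\|\nu\|+C_n|\nu|_w$ for all $n$. Then its essential spectral radius is at most $\liminf r_n^{1/n}$.

In our case this bound is $\max\{\vartheta\kappa^{-\alpha},\lambda\Lambda^{-\beta}\}$, which is less than $\lambda$ by \eqref{eq:P1}. By the weak bound, no eigenvalue exceeds $\lambda$ in modulus. On the other hand, \eqref{eq:g} gives $|\cL^n\ell|_w\ge cg_n\ge c\lambda^n$. So $\hL$ is quasi-compact with spectral radius $1$.

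Let $E$ be the finite-dimensional space of real-valued elements in the span of the eigenvectors of $\hL$ whose eigenvalues have modulus $1$. Let $E_+$ be its cone of nonnegative elements. Fix $n_j\to\infty$ such that $\zeta^{n_j}\to1$ for each of these eigenvalues $\zeta$. On $E$, the operator $\hL$ is invertible, its positive and negative powers are bounded, and $\hL^{\pm n_j}\to I$. In particular $\hL^{-1}=\lim\hL^{n_j-1}$ preserves $E_+$.

\begin{lemma}\label{lem:positive}
If $\nu\in E_+$ vanishes on some stable curve, then $\nu=0$.
\end{lemma}

\begin{proof}
Let $\nu(W)=0$ and put $\nu_n=\hL^{-n}\nu$. Then $\nu(J)=\lambda^{-n}\nu_n(T^{-n}J)$ for every stable curve $J$, so $\nu_n$ vanishes on $T^{-n}W$. Apply Proposition~\ref{prop:dense} at the times $n_j$ and pass to a limit by (G5). We find that
\begin{equation}\label{eq:null}
\text{each $z\in R$ is the center of a curve $W_z$ of radius $r(z)/A$ with $\nu(W_z)=0$.}
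\end{equation}

It suffices to prove that $\nu(V)=0$ for each $V\in\cW$ disjoint from $\cS^+_{k_0}$. Indeed, the same then holds for $\nu_{k_0}$, and $T^{-k_0}J$ is disjoint from $\cS^+_{k_0}$ for every $J$.

Fix $\sigma\in(\Lambda^{-\beta},1)$. For small $t>0$, let
\[
V_t=\{x\in V: d(T^{-k}x,\cS^-)\ge t\sigma^k\text{ for all }k\ge0\}\subset\Omega .
\]
By (G2), and because $g_k^{1/k}\to\lambda$,
\[
\nu(V\setminus V_t)\le C\sum_{k\ge0}\lambda^{-k}g_k(t\sigma^k)^\alpha\le Ct^\alpha .
\]
So it is enough to show that each $x\in V_t$ has a neighborhood $B$ with $\nu(V_t\cap B)=0$.

By Lemma~\ref{lem:fund} and \eqref{eq:null}, some $W_z$ passes $x$ at a scale $a\le t/2A$. Let $B$ be the ball of radius $a/2$ about $x$. Subdivide $T^{-n}V$ into at most $Ct^{-1}\sigma^{-n}g_n$ arcs of length at most $t\sigma^n/2$. Let $U$ be one of them which meets $T^{-n}(V_t\cap B)$. Then $|T^{n-k}U|\le t\sigma^k/2$, so
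\[
d(T^{n-k}U,\cS^-)\ge t\sigma^k/2\ge Aa\Lambda^{-k}\qquad(0\le k<n).
\]
For large $n$, the arc $T^nU$ is also within $a$ of $x$. By Lemma~\ref{lem:match}, $U$ is $Aa\Lambda^{-n}$-close to a curve in $T^{-n}W_z$, on which $\nu_n$ vanishes. Hence $\nu_n(U)\le C\Lambda^{-\beta n}$, and
\[
\nu(V_t\cap B)\le Ct^{-1}\lambda^{-n}g_n(\sigma\Lambda^\beta)^{-n}\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:dominate}
For each nonzero $\nu\in E_+$ there is $C_\nu$ such that
\[
g_n(W)\le C_\nu\big(\cL^n\nu(W)+\vartheta^n\big)\qquad(W\in\cW,\ n\ge1).
\]
\end{lemma}

\begin{proof}
First, for each $\eta>0$, $\nu$ is bounded below on the curves of $\cW$ of length at least $\eta$. Otherwise, take such curves with $\nu(W_j)\to0$. By (G2) and \eqref{eq:lip}, the sets $T^{-1}W_j$ contain curves whose lengths and distances from $\cS^+$ are bounded below. By (G5) these accumulate on a stable curve, on which $\hL^{-1}\nu$ vanishes. This contradicts Lemma~\ref{lem:positive}.

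Now subdivide $T^{-n}W$ into $g_n(W)$ curves of $\cW$, and let $b$ be the number of them with length at least $\eta$. By \eqref{eq:g}, $g_n(W)\le C(\vartheta^n+\eta g_n(W)+b)$, with $C$ independent of $\eta$. Choose $\eta=1/2C$, and note that $b\le C_\nu\cL^n\nu(W)$ by the first paragraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By quasi-compactness, $\hL^n\ell=\sum_{|\zeta|=1}\zeta^np_\zeta(n)+o(1)$. The $p_\zeta$ are $\cB$-valued polynomials whose leading coefficients are eigenvectors. They are not all zero, since $|\hL^n\ell|_w\ge c$. If $k$ is their largest degree, then $m=\lim_jn_j^{-k}\hL^{n_j}\ell$ is a nonzero element of $E_+$. It is positive on every stable curve by Lemma~\ref{lem:positive}.

Lemma~\ref{lem:dominate}, applied to $m$, gives $g_n\le C\lambda^n$. So the powers of $\hL$ are bounded for $|\cdot|_w$, and the eigenvalues of modulus $1$ have no Jordan blocks.

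Let $\nu\in E_+$ be nonzero and $\nu'\in E$. By Lemma~\ref{lem:dominate},
\[
|\hL^n\nu'(W)|\le\lambda^{-n}g_n(W)|\nu'|_w\le C_\nu|\nu'|_w\big(\hL^n\nu(W)+(\vartheta/\lambda)^n\big).
\]
Letting $n=n_j\to\infty$, we get $|\nu'(W)|\le C\nu(W)$ for all $W$. Thus each nonzero element of $E_+$ dominates a positive multiple of every element of $E$.

Given $\nu'\in E$, there is therefore a largest real number $a$ with $\nu'-am\ge0$. If $\nu'-am$ were nonzero, it would dominate a positive multiple of $m$, contradicting the choice of $a$. Hence $E=\mathbb Rm$. Since $\hL m\ge0$, the eigenvalue of $m$ is $1$. So $1$ is simple and is the only eigenvalue of modulus $1$, which proves the theorem.
\end{proof}

\section{Construction and Properties of the Measure of Maximal Entropy}
\label{sec:max}

We regard $m$ as a measure on each stable curve. It satisfies $m(T^{-1}B)=\lambda m(B)$ for Borel subsets $B$ of such a curve. For any finite signed measure $\nu$ on $W\in\cW$, integration by parts gives
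\begin{equation}\label{eq:parts}
\Big|\int_W\psi\,d\nu\Big|\le C\|\psi\|_{\Lip}\sup\{|\nu(J)|: J\subset W\text{ an arc}\},
\end{equation}
where $\|\cdot\|_{\Lip}$ is the supremum norm plus the Lipschitz constant.

For Lipschitz $\vf$, put $(\vf m)(W)=\int_W\vf\,dm$. We claim that $\|\vf m\|\le C\|\vf\|_{\Lip}$. The stable bound is clear. If $h:W\to W'$ moves points by at most $\ve$, then
\[
(\vf m)(W)-(\vf m)(W')=\int_W\vf\,d(m-h^*m)+\int_W(\vf-\vf\circ h)\,d(h^*m).
\]
The first term is at most $C\|\vf\|_{\Lip}\,\ve^\beta$ by \eqref{eq:parts}, and the second is at most $C\|\vf\|_{\Lip}\,\ve$.

\begin{defin}
For Lipschitz $\vf$, set $\mu_*(\vf)=\pi(\vf m)$.
\end{defin}

Since $\hL^n(\vf m)=(\vf\circ T^{-n})m$, Theorem~\ref{thm:gap} yields
\begin{equation}\label{eq:equi}
\Big|\int_W\vf\circ T^{-n}\,dm-m(W)\mu_*(\vf)\Big|\le C\theta^n\|\vf\|_{\Lip}\qquad(W\in\cW).
\end{equation}
Fix $W_0\in\cW$, and let $\mu_n$ be the image of $m|_{W_0}/m(W_0)$ under $T^{-n}$. By \eqref{eq:equi}, $\mu_*$ is a probability measure and $\mu_n\to\mu_*$ weakly. Each $\mu_n$ is a sum of at most $C\lambda^n$ measures $\lambda^{-n}m|_W/m(W_0)$ with $W\in\cW$. Hence
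\begin{equation}\label{eq:avg}
|\mu_*(u)|\le C\sup_{W\in\cW}\Big|\int_Wu\,dm\Big|
\end{equation}
whenever $u$ is the indicator of an open set, or is bounded and continuous $\mu_*$-almost everywhere.

\subsection{Hyperbolicity and Mixing of $\mu_*$}
\label{sec:mixing}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
We have $m(J)\le C|J|^\alpha$. So \eqref{eq:avg}, (G1) and (G2) show that $\cN_\ve(\cS^-)$ and every ball of radius $\ve$ have measure at most $C\ve^\alpha$. In particular, $\mu_*$ has no atoms and $T^{-1}$ is continuous almost everywhere. We may therefore pass to the limit in $\mu_{n+1}=T^{-1}_*\mu_n$. It follows that $\mu_*$ is invariant and carried by $M_\infty$. The bound for $\cS^+$ follows from invariance and \eqref{eq:lip}.

By the Borel--Cantelli lemma, almost every $x$ satisfies $d(T^nx,\cS)\ge c(x)|n|^{-2/\alpha}$ for $n\ne0$. A neighborhood of $x$ in the curve given by (G4) is then never cut, so it is a stable manifold. The unstable case is symmetric.
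\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(c), (d)}]
Let $\vf,\psi$ be Lipschitz and put $u=\psi\cdot(\vf\circ T^{-n}-\mu_*(\vf))$. By \eqref{eq:parts} and \eqref{eq:equi},
\[
\Big|\int_Wu\,dm\Big|\le C\theta^n\|\vf\|_{\Lip}\|\psi\|_{\Lip}\qquad(W\in\cW).
\]
Since $u$ is continuous off the null set $\cS_n^-$, \eqref{eq:avg} gives the same bound for $|\mu_*(u)|$. By invariance, this is (d) for $q=1$. For $q<1$, mollify $\vf$ and $\psi$ at scale $\theta^{n/4}$. Thus $\mu_*$ is mixing, which implies (c).
\end{proof}

\subsection{Counting Domains of Continuity}

\begin{proposition}\label{prop:count}
We have $c\lambda^n\le\#\cM_0^n\le C\lambda^n$. In particular, $h_*=\log\lambda$.
\end{proposition}

\begin{proof}
Let $P$ be the vertex set of the graph $\cS^+$, and let $e_n$ be the number of components of $\cS^+\setminus(P\cup\cS_n^-)$. Put $X_n=M\setminus\cS_n^+$. The map $T^n$ sends $X_n$ onto $M\setminus\cS_n^-$, and $X_{n+1}$ onto $M\setminus(\cS_n^-\cup\cS^+)$. So $X_{n+1}$ is obtained from $X_n$ by removing at most $\#P$ points and then $e_n$ properly embedded open arcs.

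Removing a point creates no component and lowers the Euler characteristic $\chi$ by $1$. Removing an arc creates at most one component and raises $\chi$ by $1$. A connected noncompact surface has $\chi\le1$. Therefore
\[
\sum_{k=1}^{n-1}e_k-Cn\le\chi(X_n)\le\#\cM_0^n\le\sum_{k=1}^{n-1}e_k+C ,
\]
and it suffices to show that $e_n\asymp\lambda^n$ for large $n$.

We first note that $C^1$ stable or unstable curves inside one $M_i^+$ have bounded length. Lift to the universal cover of a neighborhood of $\overline{M_i^+}$, which is a plane. The simply connected region $M_i^+$ lifts to a relatively compact set, covered by finitely many foliation boxes for $\cF^u$. By the Poincar\'e--Bendixson theorem, a transversal to a foliation of the plane meets each leaf at most once. So a stable curve has bounded length in each box. For unstable curves, use $\cF^s$.

By \eqref{eq:cones}, the set $Z=T^{-k_1}(\cS^+\setminus(P\cup\cS^-_{k_1}))$ is a finite union of $C^1$ stable curves. It is not empty. Indeed, a smooth unstable curve disjoint from $\cS^+_{k_1}$ grows under iteration, so it first meets $\cS^+$ at some time $n\ge k_1$. The point of intersection lies outside the closed set $\cS^-_{k_1}$.

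Now $e_{n+k_1}$ is the number of components of $T^{-n}Z$, which is at most $Cg_n\le C\lambda^n$. Each component has bounded length, hence bounded $m$-measure. Since $m(T^{-n}Z)=\lambda^nm(Z)$, also $e_{n+k_1}\ge c\lambda^n$.
\end{proof}

\subsection{Entropy of $\mu_*$}
\label{sec:entropy}

Given an invariant measure $\mu$, we construct a finite partition $\cP$ of $M\setminus\cS$. Fix a small $\rho>0$, and cover $M$ by finitely many balls of radius less than $\rho$. Choose the radii so that the union $\Sigma$ of the boundary circles satisfies
\begin{equation}\label{eq:generic}
\mu(\cN_\ve(\Sigma))\le C\ve\qquad(\ve>0).
\end{equation}
Almost all radii will do, because monotone functions are differentiable almost everywhere. The balls and the regions $M_i^+$ divide $M\setminus\cS$ into finitely many cells.

Let $Q\subset M_i^+$ be a cell. Call a curve \emph{short} if it has diameter at most $\delta$ and is tangent to the extended stable cone of $M_i^+$. By (G1), all short curves with both ends in $Q$ lie in one ball of radius $C\rho$. If $\rho$ is small, each curve of $\cS^-$ meeting this ball is transverse there to that cone. Prolong each such curve, keeping it transverse, until it separates the ball, and divide $Q$ according to its two sides. Let $\cP$ be the resulting partition.

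A short curve crosses each dividing curve at most once. So $\cP$ has the following property.
\begin{itemize}
\item[($*$)] A short curve with both ends in one element of $\cP$ has length at most $C\rho$, avoids $\cS^-$, and crosses none of the curves used to divide that cell.
\end{itemize}

\begin{proposition}\label{prop:entropy}
$h_{\mu_*}(T)\ge\log\lambda$.
\end{proposition}

\begin{proof}
Take $\mu=\mu_*$ above. The boundaries of $\cP$ are null, by \eqref{eq:generic} and by \eqref{eq:avg} applied to neighborhoods of transverse curves.

Let $D\in\bigvee_{k=0}^nT^k\cP$ and $W\in\cW$, and let $J\subset W$ be an arc with both ends in $D$. By ($*$), $T^{-1}J$ is a single stable curve of length at most $C\rho/\kappa\le\delta$. Its ends again lie in one element of $\cP$. By induction $T^{-n}J\in\cW$, so $m(J)\le C\lambda^{-n}$. Hence $m(W\cap D)\le C\lambda^{-n}$, and \eqref{eq:avg} gives $\mu_*(D)\le C\lambda^{-n}$. This proves the claim.
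\end{proof}

\subsection{Uniqueness and Support of $\mu_*$}
\label{sec:unique}

Return to an arbitrary invariant measure $\mu$ and its partition $\cP$. Let $\xi=\bigvee_{k\ge0}T^{-k}\cP$, as a partition of $M_\infty$, and let $\xi(x)$ be the atom containing $x$.

\begin{lemma}\label{lem:atoms}
Each atom of $\xi$ lies on a stable curve, and $\cP$ separates orbits in $M_\infty$. For $\mu$-almost every $x$, either $\xi(x)=\{x\}$, or $\xi(x)$ contains a stable curve up to a countable set.
\end{lemma}

\begin{proof}
Assume $2\rho<\rho_0$, so that $\xi(x)$ lies on the curve given by (G4). Let $y\in\xi(x)$, and let $\gamma$ be the arc of this curve from $x$ to $y$. Its image $\gamma_k$ under the first $k$ extended branches is a short curve from $T^kx$ to $T^ky$. By ($*$), each $\gamma_k$ avoids $\cS^-$. A branch maps the boundary of its domain into $\cS^-$, so each $\gamma_k$ also stays inside its domain. Thus $\gamma_k=T^k\gamma$ is a stable curve for every $k\ge0$. This proves the first claim.

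If $x$ and $y$ have the same two-sided itinerary, apply this to $T^{-n}x$ and $T^{-n}y$. We get $d(x,y)\le C\Lambda^{-n}$ for all $n$, so $x=y$.

By \eqref{eq:generic} and Borel--Cantelli, almost every $x$ satisfies $d(T^kx,\Sigma)\ge c(x)\Lambda^{-k}$ for all $k\ge0$. Suppose that $y\ne x$, and let $J$ be a subarc of $\gamma$ ending at $x$, of length less than $c(x)$. Then $T^kJ$ lies in the same cell as $T^kx$ and, by ($*$), in the same element of $\cP$. So $J\cap M_\infty\subset\xi(x)$. The set $J\setminus M_\infty$ is countable, since $J$ meets each $\cS_n^-$ in a finite set.
\end{proof}

\begin{proposition}\label{prop:unique}
Let $\mu$ be ergodic, with $h_\mu(T)\ge\log\lambda$. Then $h_\mu(T)=\log\lambda$, the conditional measures of $\mu$ on the atoms of $\xi$ are the normalized restrictions of $m$, and $\mu=\mu_*$.
\end{proposition}

\begin{proof}
Since $\cP$ is a generator, $nh_\mu(T)=H_\mu(T^n\xi\mid\xi)$ for all $n\ge1$; see \cite{Ro}. Put $u(x)=m(\xi(x))$. This function is measurable, because the curve in (G4) depends measurably on $x$ and $m$ is continuous on curves.

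We have $T\xi(T^{-1}x)\subset\xi(x)$, so $u\circ T^{-1}\le\lambda u$. By ergodicity, either $u=0$ almost everywhere or $u>0$ almost everywhere. Recall that $m$ is positive on every stable curve. So in the first case, Lemma~\ref{lem:atoms} shows that almost every atom is a point. Then $h_\mu(T)=0$, contrary to our assumption. Hence $u>0$ almost everywhere.

Let $\mu_x$ be the conditional measure of $\mu$ on $\xi(x)$, and let $m_x=m|_{\xi(x)}/u(x)$. The atom $D_n(x)$ of $T^n\xi$ containing $x$ is $T^n\xi(T^{-n}x)$. Therefore
\[
0\le-\log m_x(D_n(x))=n\log\lambda+\log u(x)-\log u(T^{-n}x).
\]
A coboundary which is bounded below has integral zero. (Truncate $\log u$, then use Fatou's lemma and dominated convergence.) Apply Jensen's inequality on each atom of $\xi$, which $T^n\xi$ divides into finitely many parts. This gives
\[
nh_\mu(T)=-\int\log\mu_x(D_n(x))\,d\mu\le-\int\log m_x(D_n(x))\,d\mu=n\log\lambda .
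\]
By assumption equality holds. So for almost every $x$, the measures $\mu_x$ and $m_x$ agree on the atoms of $T^n\xi$ for all $n$. These partitions increase to the partition into points, and hence $\mu_x=m_x$.

Let $\vf$ be Lipschitz. Approximating $\xi(x)$ in $m$-measure by finite unions of arcs, we see from \eqref{eq:equi} that $m_x(\vf\circ T^{-n})\to\mu_*(\vf)$. By invariance and dominated convergence,
\[
\mu(\vf)=\int m_x(\vf\circ T^{-n})\,d\mu(x)\longrightarrow\mu_*(\vf).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b), (e)}]
Item (e) follows from Propositions~\ref{prop:count}, \ref{prop:entropy} and~\ref{prop:unique}, together with the ergodic decomposition of entropy.

For (b), apply Proposition~\ref{prop:unique} to $\mu_*$. For almost every $x$, the measure $m_x$ is carried by the support of $\mu_*$, and $\xi(x)$ contains a stable curve up to a countable set. Since $m$ charges every subarc, the support contains a stable curve $W$. By invariance, it contains $T^{-n}W$ for all $n$. By Proposition~\ref{prop:dense} it contains $R$, which is dense in $M$.
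\end{proof}

\end{document}
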